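\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\nsp}[1]{\lVert #1\rVert_{\rm sp}}
\newcommand{\nF}[1]{\lVert #1\rVert_{\rm F}}
\newcommand{\nt}[1]{\lVert #1\rVert_2}

\title{\bf Estimation and posterior contraction in Ising models\\ from one sample at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an Ising model on $n$ spins from a single configuration, assuming only that the interaction matrix has bounded spectral norm. This class contains spin glasses at every temperature. We prove that a fixed power of the pseudo-likelihood ratio has expectation at most one, whatever the external field. Consequently, the maximum pseudo-likelihood estimator and tempered pseudo-posteriors converge at the usual entropy and prior mass rates in a variance-weighted loss. In squared Frobenius norm, the worst-case rate over classes of entropy $d$ is $n/\log^2(n/d)$, and we prove a matching lower bound. For delocalized linear families of dimension $d$, including layered Sherrington--Kirkpatrick models, the estimator attains the minimax rate $d$.
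\end{abstract}

\section{Introduction}

The Ising model is a basic description of dependent binary data. In spatial and network applications only one configuration is usually observed, and the likelihood cannot be computed. Inference is therefore based on the pseudo-likelihood of \citet{besag}. \citet{chatA} showed that this method can estimate one parameter from one sample at low temperature, provided that the interaction matrix has bounded spectral norm. The later theory for general multi-parameter families requires bounded absolute row sums, which excludes dense spin glasses. What can be estimated under the spectral norm condition alone has remained open.

This paper answers that question. We observe one vector $x\in\{-1,1\}^n$ from
\begin{align}
\mathbb P_\theta(x)\propto\exp\left(\tfrac12x^TJx+h^Tx\right),\qquad \theta=(J,h),
\label{model}
\end{align}
where $J$ is symmetric with zero diagonal and $h\in\mathbb R^n$. The parameter belongs to a known class. Two examples show the classes we have in mind.

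\begin{example}[Layered spin glasses]\label{ex:sk}
Let $J=\sum_{l=1}^d\beta_lJ_l$ and $h=\alpha(1,\dots,1)^T$, where the $J_l$ are known and $(\beta,\alpha)$ is unknown. Suppose that the entries above the diagonals of the $J_l$ are independent $N(0,1/n)$ variables. For $d=1$ this is the Sherrington--Kirkpatrick model. When $\nt\beta$ is of order one, so is the spectral norm of $J$, but its absolute row sums are of order $\sqrt n$.
\end{example}

\begin{example}[Logistic regression with dependent responses]\label{ex:logit}
Let $h=Z\alpha$ for a design matrix $Z$, and let $J$ describe peer effects on one or several networks. If $J=0$, then \eqref{model} is ordinary logistic regression. Strong covariates make some responses nearly deterministic, so a uniform bound on the entries of $Z\alpha$ is restrictive.
\end{example}

For one parameter, the rates of \citet{chatA} were extended by \citet{bm}. Joint estimation of a temperature and a field was studied by \citet{gm} under bounded row sums, and by \citet{csw} for the Sherrington--Kirkpatrick model and its diluted variants. Example~\ref{ex:logit} was treated by \citet{ddp}, \citet{kan} and \citet{muk}, with bounded row sums and bounded covariate effects. The closest work to ours is \citet{dagan}, who bounded the squared Frobenius error by the metric entropy of any class with bounded row sums. \citet{dky} analyzed models with bounded spectral norm, but they also assume a modified log-Sobolev inequality, which generally fails at low temperature. A separate literature uses many independent samples; see \citet{vuf} and \citet{wu} for bounded row sums, and \citet{gmo} and \citet{ck} for random interactions. To our knowledge, no entropy bound has been available under the spectral norm condition alone.

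The difficulty is that the local fields $(Jx+h)_j$ are no longer bounded, so the conditional variances of the spins can be arbitrarily small. Our starting point is the way \citet{jeong} handles this problem for independent categorical responses. Building on \citet{bach} and \citet{atc}, he keeps the true variances inside the loss and never bounds them from below. Self-concordance allows the variance at one point to be exchanged for the variance at another, at a cost that depends only on the distance between the points. The likelihood ratio is then integrated directly against the prior.

We carry this idea over to dependent responses. Flipping one spin moves every other local field by a bounded amount, and self-concordance turns this into a bounded relative change of every variance. We combine this fact with a discrete integration by parts, as in \citet{chatA,chatB}. The new step is to apply it under a measure tilted by the pseudo-likelihood ratio and to obtain an inequality in which the size of the tilt bounds itself.

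Section~\ref{sec:setup} defines the loss and the procedures. Section~\ref{sec:main} states the results and compares them with those of \citet{dagan}. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:disc} discusses limitations. Two auxiliary lemmas are given in the Appendix.

\section{Setup and prior specification}\label{sec:setup}

\subsection{Notation}

We write $\nsp\cdot$ and $\nF\cdot$ for the spectral and Frobenius norms, and $A_j$ for the $j$th row of a matrix $A$. For $M>0$, let $\Theta_M$ be the set of all $\theta=(J,h)$ with $\nsp J\le M$. The field $h$ is unrestricted in $\Theta_M$. Constants denoted by $c$ and $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $M$ and, where it appears, on $L$.

The true parameter is $\theta_0=(J_0,h_0)$, with probability $\mathbb P_0$ and expectation $\E_0$. We put
\[
m_j=(J_0x+h_0)_j,\qquad \mu_j=\tanh m_j,\qquad v_j=\sech^2m_j,\qquad r_j=x_j-\mu_j .
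\]
Thus $\mu_j$ and $v_j$ are the conditional mean and variance of $x_j$ given the other spins $x_{-j}$. For a candidate $\theta=(J,h)$, let $A=J-J_0$ and $u=Ax+h-h_0$. The local fields under $\theta$ are $m_j+u_j$. Our loss is
\begin{align}
\D(\theta)=\sum_{j}v_j\tanh^2u_j+\sum_{j,k}v_jv_kA_{jk}^2 .
\label{loss}
\end{align}

\begin{remark}[Meaning of the loss]
The first sum is a truncated version of the variance-weighted prediction error in \citet{jeong}. The second is a weighted Frobenius error, in which a coupling counts to the extent that both of its spins are free to move. Both sums depend on the observed configuration.
\end{remark}

To measure the size of a class, we use the metric
\[
\varrho(\theta,\theta')=n\nsp{J-J'}+\lVert h-h'\rVert_1 .
\]
Let $N(\Theta)$ be the least number of closed $\varrho$-balls of radius one, centered in $\Theta_M$, that cover $\Theta$.

\subsection{Estimators and prior specification}

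The logarithm of the pseudo-likelihood is the concave function
\[
\ell(\theta)=\sum_j\log\mathbb P_\theta(x_j\mid x_{-j})=\sum_j\big[x_j(Jx+h)_j-\log\{2\cosh(Jx+h)_j\}\big].
\]
Given a class $\Theta\subset\Theta_M$ that contains $\theta_0$, we let $\hat\theta=(\hat J,\hat h)$ be a maximizer of $\ell$ over $\Theta$. The proofs use only that $\hat\theta\in\Theta$ and $\ell(\hat\theta)\ge\ell(\theta_0)$. For a prior $\Pi$ on $\Theta_M$ and $\gamma>0$, the tempered pseudo-posterior is
\[
\Pi_\gamma(d\theta\mid x)\propto e^{\gamma\ell(\theta)}\,\Pi(d\theta).
\]

\section{Rates of estimation and posterior contraction}\label{sec:main}

\subsection{Main results}

A likelihood ratio has expectation one. A pseudo-likelihood ratio need not, because its factors are not successive conditional densities. Our first theorem shows that a fixed power restores the inequality, with a margin proportional to the loss.

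\begin{theorem}[Exponential inequality]\label{thm:exp}
For every $M>0$ there are $\gamma_0,c_0>0$ such that, for all $n$, all $\theta_0,\theta\in\Theta_M$ and all $0<\gamma\le\gamma_0$,
\[
\E_0\exp\big[\gamma\{\ell(\theta)-\ell(\theta_0)+c_0\D(\theta)\}\big]\le1 .
\]
\end{theorem}

This is a form of the central condition of \citet{erven}. It requires no mixing property, no randomness of $J_0$ and no bound on the fields. Some bound on the interactions is necessary. To see this, take $n$ even, $\theta_0=0$, $h=0$ and $J_{jk}=-K$ for $j\ne k$. The event $\sum_jx_j=0$ has probability of order $n^{-1/2}$, and on it $\ell(\theta)-\ell(\theta_0)\to n\log2$ as $K\to\infty$.

Theorem~\ref{thm:exp} allows the standard arguments for likelihoods and fractional posteriors \citep{zhang,bpy} to be applied to a single dependent sample.

\begin{theorem}[Entropy rate and posterior contraction]\label{thm:rate}
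Let $\theta_0\in\Theta\subset\Theta_M$ and $t>0$, and put $\mathcal E=1+\log N(\Theta)+t$. With probability at least $1-e^{-t}$,
\[
\D(\hat\theta)\le C\mathcal E .
\]
Moreover, for every prior $\Pi$ on $\Theta_M$, every $0<\gamma\le\gamma_0$ and every $R>0$,
\[
\E_0\Pi_\gamma\{\theta:\D(\theta)>R\mid x\}\le\frac{e^{2\gamma-c_0\gamma R}}{\Pi\{\theta:\varrho(\theta,\theta_0)\le1\}} .
\]
\end{theorem}

\begin{remark}[Large signals]
In Example~\ref{ex:logit}, suppose that there are $d$ parameters in total and that $\lVert Z\alpha\rVert_\infty\le B$. Then $\log N(\Theta)\lesssim d\log\{n(2+B)\}$. The size of the signal therefore enters the bound on $\D$ only through a logarithm.
\end{remark}

We next remove the weights from the loss. The result depends on whether the unknown part of $J$ can be concentrated on a few rows.

\begin{theorem}[Frobenius rates]\label{thm:frob}
In the setting of Theorem~\ref{thm:rate}, suppose that $\nt{h_0}\le M\sqrt n$. With probability at least $1-e^{-t}$, the following two statements hold.
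\begin{enumerate}
\item[(i)] For an arbitrary class, $\nF{\hat J-J_0}^2\le Cn/\log^2(e+n/\mathcal E)$.
\item[(ii)] If $n\max_j\nt{A_j}^2\le L\nF A^2$ for all $A=J-J_0$ with $(J,h)\in\Theta$, then $\nF{\hat J-J_0}^2\le C\mathcal E$.
\end{enumerate}
The rate in (i) cannot be improved. There are absolute constants $c,n_0>0$ such that, whenever $1\le d\le n/n_0$, some set $\Theta\subset\Theta_6$ of $2^d$ models with zero field satisfies
\[
\inf_{\tilde J}\max_{\theta_0\in\Theta}\E_0\nF{\tilde J-J_0}^2\ge\frac{cn}{\log^2(n/d)},
\]
where the infimum is over all estimators.
\end{theorem}

For a linear family of dimension $d$, the entropy $\mathcal E$ is of order $d\log n$. The logarithm disappears for delocalized families. Let $\mathcal J$ be a linear space of symmetric matrices with zero diagonal, and let $\mathcal F$ be a subspace of $\mathbb R^n$. For some $L\ge1$, assume that
\begin{enumerate}
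\item[(C1)] $n\nsp A^2\le L\nF A^2$ for every $A\in\mathcal J$;
\item[(C2)] every $b\in\mathcal F$ has at least $n/L$ coordinates with $b_j^2\ge\nt b^2/(Ln)$.
\end{enumerate}
We write $|\theta|^2=\nF J^2+\nt h^2$.

\begin{theorem}[Minimax rate for linear families]\label{thm:lin}
Assume (C1) and (C2), and let $d=\dim\mathcal J+\dim\mathcal F\ge1$ and
\[
\Theta=\{(J,h)\in\mathcal J\times\mathcal F:\nsp J\le M,\ \nt h\le M\sqrt n\}.
\]
For every $\theta_0\in\Theta$ and $t>0$, we have $|\hat\theta-\theta_0|^2\le C(d+t)$ with probability at least $1-e^{-t}$. If $d\le n$, every estimator $\tilde\theta$ satisfies $\sup_{\theta_0\in\Theta}\E_0|\tilde\theta-\theta_0|^2\ge cd$.
\end{theorem}

Here $\hat\theta$ solves a convex program. By Lemma~\ref{lem:goe} in the Appendix, Example~\ref{ex:sk} satisfies the conditions with high probability for any number $d\le n$ of layers. We obtain
\[
\nt{\hat\beta-\beta_0}^2+(\hat\alpha-\alpha_0)^2\lesssim\frac{d+t}{n}
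\]
at every fixed temperature. The Sherrington--Kirkpatrick result of \citet{csw} concerns $d=1$.

\subsection{Comparison to \citet{dagan}}

Suppose that the absolute row sums of $J_0$ and the entries of $h_0$ are bounded by $M$. Then $v_j\ge\sech^2(2M)$ for all $j$, so $\nF{\hat J-J_0}^2\lesssim\D(\hat\theta)$. Theorem~\ref{thm:rate} thus recovers the entropy bound of \citet{dagan}.

Their proof selects sets containing a constant fraction of the spins. Conditionally on the other spins, each such set satisfies Dobrushin's condition. In Example~\ref{ex:sk} the couplings are of order $n^{-1/2}$, and sets of linear size with this property do not exist. Our proof uses no reduction to high temperature.

Theorem~\ref{thm:frob} also shows exactly how their conclusion changes under the spectral norm condition. It remains true in the weighted loss for every class, and in Frobenius norm for balanced classes. It is false in Frobenius norm in general. Two models can be at squared distance of order $n/\log^2n$ and still be indistinguishable.

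\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}

Fix $\theta_0,\theta\in\Theta_M$. Let $x^k$ be $x$ with its $k$th sign reversed, and define
\[
D_kf(x)=x_k\{f(x)-f(x^k)\}/2 .
\]
This function does not depend on $x_k$, and neither does $f-x_kD_kf$.

Put $\Omega_{jk}=|(J_0)_{jk}|+|J_{jk}|$, so that $|A_{jk}|\le\Omega_{jk}$. Each row of a symmetric matrix has Euclidean norm at most the spectral norm. Hence
\begin{align}
\Omega_{jk}\le2M,\qquad\sum_k\Omega_{jk}^2\le4M^2,\qquad\nsp{(\Omega_{jk}^2)_{j,k}}\le4M^2,
\label{omega}
\end{align}
where the last bound follows from the bound on the row sums. We use \eqref{omega} and $\nsp A\le2M$ throughout.

Let $Q$ be any strictly positive distribution on $\{-1,1\}^n$. Write the conditional mean of $x_j$ under $Q$ as $\tanh(m_j+\delta_j)$, where $\delta_j$ depends only on $x_{-j}$. Define
\[
a_j=\tanh(m_j+\delta_j)-\mu_j,\qquad w_j=\sech^2(m_j+\delta_j),\qquad\kappa_j=\delta_ja_j\ge0 .
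\]
The quantity $\kappa_j$ is the symmetrized Kullback--Leibler divergence between the conditional laws of $x_j$ under $Q$ and $\mathbb P_0$. Finally, let
\[
\zeta=Ar,\qquad\psi_j=\tanh u_j,\qquad s_j^2=\sum_kA_{jk}^2(v_k+w_k),\qquad\sigma_j^2=\sum_kA_{jk}^2r_k^2 .
\]
Both $s_j$ and $\sigma_j$ are $O(1)$.

\subsubsection{Consequences of self-concordance}

The function $v(m)=\sech^2m$ is the second derivative of $\log\cosh m$, and it satisfies $|v'|\le2v$. This is the self-concordant property, and it gives
\begin{align}
v(m+z)\le e^{2|z|}v(m).
\label{sc}
\end{align}
In particular, flipping one spin changes each $v_j$ by a bounded factor. We also need the weight
\[
g(m,z)=\frac{v(m)\cosh z}{1+v(m)\cosh z}.
\]
It satisfies $v(m)/2\le g(m,z)\le\min\{1,v(m)\cosh z\}$, and $\log g$ is $2$-Lipschitz in each argument.

\begin{lemma}\label{lem:sc}
For every $j$ and $z\in\mathbb R$,
\[
a_j^2\le\kappa_j,\qquad v_j\lesssim w_j+\kappa_j,\qquad|a_jz|\lesssim\kappa_j+g(m_j,z)z^2 .
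\]
In particular, $|a_jz|\lesssim\kappa_j+v_jz^2$ when $z=O(1)$.
\end{lemma}

\begin{proof}
The first bound holds because $\tanh$ is increasing and $1$-Lipschitz. If $|\delta_j|\le1$, the second follows from \eqref{sc}. If $|\delta_j|>1$, then $v_j\le w_j+2|a_j|\le w_j+2\kappa_j$.

For the third bound, note that $|a_jz|\le2\kappa_j$ when $|z|\le2|\delta_j|$. In the remaining case, \eqref{sc} gives
\[
|a_j|\le|\delta_j|\min\{1,v_je^{2|\delta_j|}\}\le\tfrac12|z|\min\{1,2v_j\cosh z\}\le\tfrac32|z|\,g(m_j,z).\qedhere
\]
\end{proof}

\subsubsection{Control of the couplings by the prediction error}

Let $g_j=g(m_j,\zeta_j)$, and define
\[
\K=\E_Q\sum_j\kappa_j,\quad\mathcal U=\E_Q\sum_jv_j\psi_j^2,\quad\mathcal S=\E_Q\sum_jv_js_j^2,\quad\mathcal Z=\E_Q\sum_jg_j\zeta_j^2 .
\]

\begin{lemma}\label{lem:key}
For every strictly positive $Q$,
\[
\mathcal S+\mathcal Z+\E_Q\sum_jv_j\sigma_j^2+\E_Q\D(\theta)\lesssim\K+\mathcal U .
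\]
\end{lemma}

\begin{proof}
Conditioning on $x_{-k}$ shows that $\E_Q(r_kf)=\E_Q(a_kf)+\E_Q(w_kD_kf)$ for every function $f$. Therefore
\begin{align}
\E_Q(\zeta_jf)=\E_Q\{(Aa)_jf\}+\sum_kA_{jk}\E_Q(w_kD_kf).
\label{ibp}
\end{align}
By Lemma~\ref{lem:sc}, $\E_Q\nt{Aa}^2\lesssim\K$. We apply \eqref{ibp} twice.

\emph{Step 1: $\mathcal Z\lesssim\K+\mathcal S$.}
Taylor's theorem and \eqref{sc} give $D_k\mu_l=v_l(J_0)_{lk}+O(v_l\Omega_{lk}^2)$. Fix $j$. Then $D_k\zeta_j=A_{jk}-y_k$ with $y_k=\sum_lA_{jl}D_k\mu_l$. By \eqref{omega} and $\nsp{J_0}\le M$,
\[
\nt y\lesssim\Big(\sum_lA_{jl}^2v_l^2\Big)^{1/2}\le s_j .
\]
In particular $D_k\zeta_j=O(1)$. Take $f=g_j\zeta_j$. Since $\log g$ is Lipschitz,
\[
|D_kf|\lesssim g_j\{|D_k\zeta_j|+|\zeta_j|(|D_k\zeta_j|+\Omega_{jk})\}.
\]
The Cauchy--Schwarz inequality gives $\sum_k|A_{jk}|w_k|D_k\zeta_j|\lesssim s_j^2$ and $\sum_k|A_{jk}|w_k\Omega_{jk}\lesssim s_j$. As $s_j=O(1)$, it follows that
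\[
\sum_k|A_{jk}w_kD_kf|\le Cg_j(s_j^2+s_j|\zeta_j|)\le\tfrac14g_j\zeta_j^2+C'g_js_j^2 .
\]
If $|\zeta_j|$ exceeds a sufficiently large constant, the last term is at most $g_j\zeta_j^2/4$. Otherwise $g_j\lesssim v_j$, and that term is $O(v_js_j^2)$. We also have $|(Aa)_jf|\le g_j\zeta_j^2/4+(Aa)_j^2$, since $g_j\le1$. Summing \eqref{ibp} over $j$ yields $\mathcal Z\le\frac34\mathcal Z+C(\K+\mathcal S)$.

\emph{Step 2: $\mathcal S\lesssim\K+\mathcal U$.}
Now take $f=v_j\psi_j$, for which
\[
D_kf=v_j(x^k)D_k\psi_j+\psi_jD_kv_j .
\]
The mean value theorem and \eqref{sc} show that
\[
A_{jk}D_k\psi_j\ge cA_{jk}^2(1-\psi_j^2),\qquad v_j(x^k)\ge cv_j,\qquad|D_kv_j|\lesssim v_j\Omega_{jk}.
\]
Consequently,
\[
\sum_kA_{jk}w_kD_kf\ge cv_j\sum_kA_{jk}^2w_k-Cv_j\psi_j^2-Cv_j|\psi_j|s_j .
\]
By \eqref{ibp}, the left side has expectation $\E_Q[v_j\psi_j\{\zeta_j-(Aa)_j\}]$. Sum over $j$, and use the Cauchy--Schwarz inequality and $v_j\le2g_j$. This gives
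\[
\E_Q\sum_{j,k}v_jA_{jk}^2w_k\lesssim\mathcal U+\mathcal U^{1/2}(\mathcal Z+\K+\mathcal S)^{1/2}.
\]
Since $v_k\lesssim w_k+\kappa_k$ and $\sum_jA_{jk}^2\le4M^2$, the quantity $\mathcal S$ is at most a constant multiple of the left side plus $\K$. Step 1 then gives
\[
\mathcal S\lesssim\K+\mathcal U+\mathcal U^{1/2}(\K+\mathcal S)^{1/2},
\]
which implies $\mathcal S\lesssim\K+\mathcal U$.

\emph{Step 3: the remaining terms.}
By definition, $\E_Q\D(\theta)\le\mathcal U+\mathcal S$. Next, $v_j$ is within a constant factor of its minimum over $x_k$, and $\E_Q(r_k^2\mid x_{-k})=w_k+a_k^2$. Hence $\E_Q(v_jr_k^2)\lesssim\E_Q\{v_j(w_k+\kappa_k)\}$. Multiplying by $A_{jk}^2$ and summing gives $\E_Q\sum_jv_j\sigma_j^2\lesssim\mathcal S+\K$.
\end{proof}

\subsubsection{Increments of the pseudo-likelihood ratio}

The logarithm of a conditional likelihood ratio can be very negative. We avoid this by averaging the candidate with the truth, a device familiar from the theory of maximum likelihood \citep{vdg}. Let
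\[
\lambda_k=\log\frac{\mathbb P_\theta(x_k\mid x_{-k})}{\mathbb P_0(x_k\mid x_{-k})},\qquad\varphi_k=\log\frac{1+e^{\lambda_k}}2,\qquad\eta_k=\frac{e^{\lambda_k}}{1+e^{\lambda_k}}-\frac12,
\]
and put $\mu_k'=\tanh(m_k+u_k)$. Note that $\varphi_k\ge\lambda_k/2$.

\begin{lemma}\label{lem:inc}
Let $F=\sum_k\varphi_k+\epsilon\D(\theta)$ with $0\le\epsilon\le1$. For every $x$ there is $\xi\in\mathbb R^n$ such that
\[
D_jF=D_j\varphi_j+\tfrac12\zeta_j+\xi_j+O(\sigma_j+s_j^2),\qquad
\nt\xi^2\lesssim\sum_k\{\eta_k^2+(\mu_k'-\mu_k)^2\}+\D(\theta).
\]
The constants do not depend on $\epsilon$.
\end{lemma}

\begin{proof}
Fix $k\ne j$, and consider a spin with value $x_k$ and residual $r$, so that its conditional mean is $x_k-r\in[-1,1]$. Shifting its field by $z$ changes its conditional log-probability by
\[
G(r,z)=x_kz-\log\{\cosh z+(x_k-r)\sinh z\}.
\]
This function is analytic on a neighborhood of the compact rectangle $|x_k-r|\le1$, $|z|\le2M$. It satisfies $G(0,z)=G(r,0)=0$ and $\partial_zG(r,0)=r$. Thus $G(r,z)=rz+rz^2G_1(r,z)$ for a smooth function $G_1$, and
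\[
G(r',z')-G(r,z)=r(z'-z)+(r'-r)z'+O\big\{|r'-r|z'^2+|r||z'-z|(|z|+|z'|)\big\}.
\]
Flipping $x_j$ changes $\lambda_k$ by this amount, with
\[
r=r_k,\qquad r'=x_k-\mu_k',\qquad z=-2x_j(J_0)_{kj},\qquad z'=-2x_jJ_{kj}.
\]
The square of this change is of the order of the displayed remainder. As a function of $\lambda_k$, $\varphi_k$ has derivative $1/2+\eta_k$ and bounded second derivative. Therefore
\[
D_j\varphi_k=(\tfrac12+\eta_k)\{A_{kj}r_k+J_{kj}(\mu_k-\mu_k')\}+O\big(|\mu_k'-\mu_k|\Omega_{kj}^2+|r_kA_{kj}|\Omega_{kj}\big).
\]
Sum over $k\ne j$. The terms $A_{kj}r_k/2$ give $\zeta_j/2$. The last remainder gives $O(\sigma_j)$ by the Cauchy--Schwarz inequality. The other terms are obtained by applying $A$ to $(\eta_kr_k)_k$, applying $J$ to a vector dominated by $|\mu'-\mu|$, or bounding by $(\Omega_{kj}^2)$ applied to $|\mu'-\mu|$. All three matrices have bounded spectral norm, so these terms can be placed in $\xi$.

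It remains to treat $\D$. For bounded $z$,
\[
v(m+z)=v(m)\{1-2z\tanh m+O(z^2)\},\qquad
\tanh^2(u+z)=\tanh^2u+2z\tanh u\,\sech^2u+O(z^2).
\]
Put $\D_k^{(1)}=v_k\psi_k^2$ and $\D_k^{(2)}=v_k\sum_lA_{kl}^2v_l$. Both are $O(1)$, and together they sum to $\D(\theta)$. Expanding the products in \eqref{loss}, we find
\begin{align*}
D_j\D(\theta)={}&-\sum_k(J_0)_{kj}\,\mu_k\big(2\D_k^{(1)}+4\D_k^{(2)}\big)+2\sum_kA_{kj}v_k\psi_k(1-\psi_k^2)\\
&+O\Big\{\sum_k\Omega_{kj}^2\big(\D_k^{(1)}+\D_k^{(2)}\big)+\sum_kA_{kj}^2v_k\Big\}.
\end{align*}
The last sum is at most $s_j^2$. The other terms form a vector of squared norm $O\{\D(\theta)\}$, which we add to $\xi$ after multiplying by $\epsilon$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:exp}--\ref{thm:lin}}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $F$ be as in Lemma~\ref{lem:inc}, with $\epsilon$ to be chosen. For $\gamma\ge0$, let $Q\propto e^{\gamma F}\mathbb P_0$. Then
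\[
\delta_j=\gamma D_jF,\qquad\frac{d}{d\gamma}\log\E_0e^{\gamma F}=\E_QF .
\]
We show that $\E_QF\le0$ for all sufficiently small $\gamma$.

Let $\Delta_j$ be the triangular discrimination between the conditional laws of $x_j$ under $\theta_0$ and $\theta$, as defined in Lemma~\ref{lem:two} in the Appendix. Put $\mathcal H=\E_Q\sum_j\Delta_j$. That lemma gives $\mathcal U\le8\mathcal H$. By Lemma~\ref{lem:key}, there is a constant $C_1$, independent of $\epsilon$ and $\gamma$, with
\[
\E_Q\D(\theta)\le C_1(\K+\mathcal H).
\]
Fix $\epsilon=\min\{1,1/(24C_1)\}$. Lemma~\ref{lem:two} also gives $\E_Q\sum_j\varphi_j\le2\K-\mathcal H/12$. Hence
\begin{align}
\E_QF\le3\K-\mathcal H/24 .
\label{drift}
\end{align}

We now bound $\K=\gamma\E_Q\sum_ja_jD_jF$ by treating each term in Lemma~\ref{lem:inc}. First, Lemma~\ref{lem:two} shows that
\[
a_jD_j\varphi_j=\E_Q(\varphi_j\mid x_{-j})-\E_0(\varphi_j\mid x_{-j})\le2\kappa_j+\Delta_j/2 .
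\]
Second, Lemma~\ref{lem:sc} gives
\[
|a_j|(|\zeta_j|+\sigma_j+s_j^2)\lesssim\kappa_j+g_j\zeta_j^2+v_j\sigma_j^2+v_js_j^2 .
\]
By Lemma~\ref{lem:key}, the sum of these terms has expectation $O(\K+\mathcal H)$. Third, $\sum_j|a_j\xi_j|\le\sum_j\kappa_j+\nt\xi^2$, and Lemmas~\ref{lem:key}, \ref{lem:inc} and \ref{lem:two} give $\E_Q\nt\xi^2\lesssim\K+\mathcal H$. Altogether,
\[
\K\le C_2\gamma(\K+\mathcal H)
\]
for a constant $C_2$ depending only on $M$.

If $\gamma\le1/(73C_2)$, then $\K\le\mathcal H/72$, and \eqref{drift} gives $\E_QF\le0$. Integrating in $\gamma$ shows that $\E_0e^{\gamma F}\le1$ on this range. Finally, $2F\ge\ell(\theta)-\ell(\theta_0)+2\epsilon\D(\theta)$. The theorem follows with $c_0=2\epsilon$ and $\gamma_0=1/(146C_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Suppose that $\varrho(\theta,\theta')\le1$. The two vectors of local fields then differ by at most one in $\ell_1$-norm, and $\nF{J-J'}\le1$. Each conditional log-probability is $2$-Lipschitz in its field, and $\tanh$ is $1$-Lipschitz. Therefore
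\begin{align}
|\ell(\theta)-\ell(\theta')|\le2,\qquad\D(\theta)\le2\D(\theta')+4 .
\label{lip}
\end{align}

Take a cover of $\Theta$ with $N(\Theta)$ centers. By Theorem~\ref{thm:exp}, Markov's inequality and a union bound, with probability at least $1-e^{-t}$ every center $\theta'$ satisfies
\[
\ell(\theta')-\ell(\theta_0)+c_0\D(\theta')\le\{\log N(\Theta)+t\}/\gamma_0 .
\]
Apply this to a center within distance one of $\hat\theta$. The first assertion follows from \eqref{lip} and $\ell(\hat\theta)\ge\ell(\theta_0)$.

For the second assertion, write the posterior probability as a ratio of integrals of $e^{\gamma\{\ell(\theta)-\ell(\theta_0)\}}$. By \eqref{lip}, the denominator is at least $e^{-2\gamma}\Pi\{\varrho(\theta,\theta_0)\le1\}$. By Theorem~\ref{thm:exp} and Fubini's theorem, the numerator has expectation at most $e^{-c_0\gamma R}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
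For every $x$ we have $\nt m\le2M\sqrt n$. So, for any $K>0$, the set $B_K=\{j:|m_j|>K\}$ has at most $4M^2n/K^2$ elements. Deleting these rows and columns of $A$ gives
\begin{align}
\nF A^2\le\cosh^4(K)\,\D(\theta)+\frac{8M^2n}{K^2}\max_j\nt{A_j}^2 .
\label{trim}
\end{align}
For (ii), take $K^2=16M^2L$ and apply Theorem~\ref{thm:rate}. For (i), suppose first that $\mathcal E\le n$, and take $K=\frac18\log(e+n/\mathcal E)$. Since $\nt{A_j}\le2M$, the right side of \eqref{trim} at $\hat\theta$ is at most a constant multiple of
\[
\mathcal E(e+n/\mathcal E)^{1/2}+n/K^2\lesssim n/\log^2(e+n/\mathcal E).
\]
If $\mathcal E>n$, then (i) follows from $\nF A^2\le4M^2n$.

For the lower bound, we first construct two models on $n_1=\lfloor n/d\rfloor$ spins. Let
\[
\nu=\lfloor n_1/2\rfloor,\qquad\beta=2+\log(8n_1),\qquad s=2\lfloor\nu/(2\beta^2)\rfloor .
\]
For $n_0$ large, $s$ is of order $n_1/\log^2n_1$, and $s\le\nu/4$. Choose $\nu$ reservoir spins and $s$ other spins, which we call special. Any remaining spins are left free. Give each pair of reservoir spins the coupling $4/\nu$, and each reservoir--special pair the coupling $\beta/\nu$. Put the coupling $\tau\in\{0,1\}$ on a perfect matching of the special spins. The spectral norm is at most $4+\beta\sqrt{s/\nu}+1\le6$, and the two matrices are at squared Frobenius distance $s$.

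Let $S$ be the sum of the reservoir spins. After summing out the special spins, a reservoir configuration has weight proportional to
\[
e^{2S^2/\nu}\cosh^s(\beta S/\nu),
\]
up to a factor in $[e^{-s/2},e^{s/2}]$. Comparison with the constant configuration shows that, in both models,
\[
\mathbb P(|S|\le\nu/2)\le2^\nu e^{-3\nu/2+s}\le e^{-\nu/2}\le1/8 .
\]
When $|S|>\nu/2$, each special spin has a local field of at least $\beta/2-1$ in the direction of $S$. It therefore disagrees with the sign of $S$ with conditional probability at most $e^{2-\beta}=1/(8n_1)$. Hence all special spins agree with probability at least $3/4$ in both models.

On this event the energy of the matching is constant, so the two conditional laws coincide. The total variation distance between the models is thus at most $1/4$. Now take $d$ independent blocks of this form, each with its own value of $\tau$, and leave any other spins free. Assouad's lemma \citep[Theorem~2.12]{tsy} shows that the minimax risk is at least an absolute constant times $ds$, which is of order $n/\log^2(n/d)$.
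\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
The squared diameter of $\Theta$ is $O(n)$, so we may assume $d\le n$. Let $\Theta^+$ be defined as $\Theta$, with $M+\sqrt L$ in place of $M$, and take $\gamma_0,c_0$ from Theorem~\ref{thm:exp} for this larger bound.

We first show that $\D(\theta)\gtrsim|\theta-\theta_0|^2$ for all $x$ and all $\theta\in\Theta^+$. By (C1) and \eqref{trim}, $\nF A^2\lesssim\D(\theta)$. Using (C1) again,
\[
\nt{Ax}^2\le n\nsp A^2\lesssim\D(\theta).
\]
Let $b=h-h_0$, and choose a constant $K$ for which $|B_K|\le n/(2L)$. By (C2) and $\nt b^2\lesssim n$, at least $n/(2L)$ indices outside $B_K$ satisfy $\tanh^2b_j\gtrsim\nt b^2/n$. Since $\tanh^2b_j\le2\psi_j^2+2(Ax)_j^2$, summing over these indices gives $\nt b^2\lesssim\D(\theta)$.

We can therefore fix $c>0$ such that $\gamma_0c_0\D(\theta)\ge2c|\theta-\theta_0|^2$ on $\Theta^+$. With Lebesgue measure induced by the norm $|\cdot|$, define
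\[
Y=\int_{\Theta^+}\exp\big[\gamma_0\{\ell(\theta)-\ell(\theta_0)\}+c|\theta-\theta_0|^2\big]\,d\theta .
\]
Theorem~\ref{thm:exp} gives $\E_0Y\le\int e^{-c|\theta-\theta_0|^2}d\theta\le(\pi/c)^{d/2}$.

We bound $Y$ from below by symmetry and Jensen's inequality, as in Lemma~3 of \citet{jeong}. By (C1), the ball of radius $\sqrt d$ around $\hat\theta$ lies in $\Theta^+$. It contains a cube of side two, so its volume is at least $2^d$. The second derivative of each conditional log-probability in its field is at least $-1$. Thus, for $\theta'=(J',h')\in\mathcal J\times\mathcal F$ with $|\theta'|^2\le d$,
\[
\tfrac12\{\ell(\hat\theta+\theta')+\ell(\hat\theta-\theta')\}\ge\ell(\hat\theta)-\tfrac12\nt{J'x+h'}^2\ge\ell(\theta_0)-Ld .
\]
The average of $|\theta-\theta_0|^2$ over the ball is at least $|\hat\theta-\theta_0|^2$. Jensen's inequality now gives
\[
Y\ge\exp\big(c|\hat\theta-\theta_0|^2-\gamma_0Ld\big).
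\]
The upper bound follows by applying Markov's inequality to $Y$.

For the lower bound, let $U$ be the uniform law on $\{-1,1\}^n$. We use the Hanson--Wright inequality in the following form \citep{rv}. There are absolute constants $c',C'$ such that $\log\E_Ue^{x^TBx}\le C'\nF B^2$ for every symmetric $B$ with zero diagonal and $\nsp B\le c'$.

Let $\rho^2=c''d$ with $c''$ small. By (C1), every $\theta\in\mathcal J\times\mathcal F$ with $|\theta|\le\rho$ lies in $\Theta$ and has $\nsp{2J}\le c'$. The normalizing constant of $\mathbb P_\theta$ relative to $U$ is at least one. Jensen's and the Cauchy--Schwarz inequalities therefore give
\[
{\rm KL}(\mathbb P_\theta\Vert U)\le\log\E_Ue^{x^TJx+2h^Tx}\le\tfrac12\log\E_Ue^{2x^TJx}+4\nt h^2\lesssim\rho^2 .
\]
The ball of radius $\rho$ contains at least $8^d$ points at mutual distances of at least $\rho/8$. By Fano's inequality, every test among them has average error probability at least $1-(C\rho^2+\log2)/(d\log8)$. This is at least $1/2$ for $c''$ small, which proves the claim.
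\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that a bound on the spectral norm is enough for the pseudo-likelihood of an Ising model to behave like a tempered likelihood. No information about the phases of the model is needed. Spins can be frozen by large local fields, and the weighted loss records the information that is lost in this way. Theorem~\ref{thm:frob} shows that the resulting slow Frobenius rate applies to every estimator.

There are some limitations. We have not optimized the dependence of the constants on $M$, and the posterior bound is proved only for $\gamma\le\gamma_0$. The best value of $\gamma_0$ would be useful in practice, since Theorem~\ref{thm:exp} also yields finite-sample tests. The covering bound in Theorem~\ref{thm:rate} can lose a logarithmic factor, which we removed only under (C1) and (C2). Finally, multi-category logit models are also self-concordant \citep{jeong}, which suggests an extension to Potts models. We have not carried it out here.

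\appendix
\section{Appendix: Auxiliary results}

\subsection{Divergences between conditional laws}

\begin{lemma}\label{lem:two}
Let $p$, $p'$ and $q$ be the laws on $\{-1,1\}$ with means $\mu=\tanh m$, $\mu'=\tanh(m+u)$ and $\tanh(m+\delta)$. Define
\begin{gather*}
\kappa=\delta\{\tanh(m+\delta)-\mu\},\qquad\Delta=\sum\frac{(p-p')^2}{p+p'},\\
\varphi=\log\frac{p+p'}{2p},\qquad\eta=\frac{p'-p}{2(p+p')},
\end{gather*}
where the sum is over the two points. Then
\begin{gather*}
\E_q\varphi\le2\kappa-\Delta/12,\qquad-\E_p\varphi\le\Delta/2,\qquad\E_q\eta^2\le\kappa+\Delta/2,\\
(\mu'-\mu)^2\le2\Delta,\qquad\sech^2m\,\tanh^2u\le8\Delta .
\end{gather*}
\end{lemma}

\begin{proof}
Since ${\rm KL}(q\Vert p)\le\kappa$, the variational formula for relative entropy gives $\E_qf\le\kappa+\log\E_pe^f$ for every $f$. Let $\bar p=(p+p')/2$. Then
\[
\log\E_pe^{\varphi/2}\le-\frac12\sum(\sqrt p-\sqrt{\bar p})^2\le-\sum\frac{(p-p')^2}{16(p+\bar p)}\le-\frac\Delta{24}.
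\]
Taking $f=\varphi/2$ proves the first bound. The second follows from
\[
{\rm KL}(p\Vert\bar p)\le\sum(p-\bar p)^2/\bar p=\Delta/2 .
\]
For the third, take $f=\eta^2\le1$ and note that $\log\E_pe^f\le2\E_p\eta^2\le\Delta/2$. The fourth follows from $|\mu'-\mu|=\sum|p-p'|$ and the Cauchy--Schwarz inequality.

For the last bound, let $\psi=\tanh u$. We have $p'(y)/p(y)=(1+y\psi)/(1+\mu\psi)$, and hence
\[
\Delta=\sum_yp(y)\frac{\psi^2(y-\mu)^2}{(1+\mu\psi)\{2+\psi(y+\mu)\}}\ge\frac{\psi^2(1-\mu^2)}8 .\qedhere
\]
\end{proof}

\subsection{Gaussian layers}

\begin{lemma}\label{lem:goe}
In Example~\ref{ex:sk}, let $d\le n$ and $J(\beta)=\sum_l\beta_lJ_l$. There is an absolute constant $C$ such that, with probability tending to one as $n\to\infty$,
\[
\nsp{J(\beta)}\le C\nt\beta,\qquad\nF{J(\beta)}^2\ge n\nt\beta^2/2\qquad\text{for all }\beta\in\mathbb R^d .
\]
On this event (C1) holds. The constant vectors satisfy (C2) with $L=1$.
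\end{lemma}

\begin{proof}
We use the standard bounds on the extreme singular values of Gaussian matrices \citep{ver}. For a unit vector $\beta$, the matrix $J(\beta)$ has the law of $J_1$. Its spectral norm exceeds a large absolute constant with probability at most $e^{-3n}$. A union bound over a $1/2$-net of the unit sphere, with at most $5^d$ points, proves the first inequality.

For the second, write $\nF{J(\beta)}^2=2\nt{G\beta}^2/n$, where $G$ is a standard Gaussian matrix with $n(n-1)/2$ rows and $d$ columns. With probability at least $1-2e^{-n/2}$, its smallest singular value is at least $\sqrt{n(n-1)/2}-2\sqrt n$. This exceeds $n/2$ for large $n$.
\end{proof}

\begin{thebibliography}{}

\bibitem[Atchad\'e, 2017]{atc}
Atchad\'e, Y.~A. (2017). On the contraction properties of some high-dimensional quasi-posterior distributions. {\em The Annals of Statistics}, 45:2248--2273.

\bibitem[Bach, 2010]{bach}
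Bach, F. (2010). Self-concordant analysis for logistic regression. {\em Electronic Journal of Statistics}, 4:384--414.

\bibitem[Besag, 1975]{besag}
Besag, J. (1975). Statistical analysis of non-lattice data. {\em The Statistician}, 24:179--195.

\bibitem[Bhattacharya et~al., 2019]{bpy}
Bhattacharya, A., Pati, D., and Yang, Y. (2019). Bayesian fractional posteriors. {\em The Annals of Statistics}, 47:39--66.

\bibitem[Bhattacharya and Mukherjee, 2018]{bm}
Bhattacharya, B.~B. and Mukherjee, S. (2018). Inference in Ising models. {\em Bernoulli}, 24:493--525.

\bibitem[Chandrasekaran and Klivans, 2025]{ck}
Chandrasekaran, G. and Klivans, A. (2025). Learning the Sherrington--Kirkpatrick model even at low temperature. In {\em Proceedings of STOC}.

\bibitem[Chatterjee, 2007a]{chatA}
Chatterjee, S. (2007a). Estimation in spin glasses: A first step. {\em The Annals of Statistics}, 35:1931--1946.

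\bibitem[Chatterjee, 2007b]{chatB}
Chatterjee, S. (2007b). Stein's method for concentration inequalities. {\em Probability Theory and Related Fields}, 138:305--321.

\bibitem[Chen et~al., 2024]{csw}
Chen, W.-K., Sen, A., and Wu, Q. (2024). Joint parameter estimations for spin glasses. arXiv preprint.

\bibitem[Dagan et~al., 2021]{dagan}
Dagan, Y., Daskalakis, C., Dikkala, N., and Kandiros, A.~V. (2021). Learning Ising models from one or multiple samples. In {\em Proceedings of STOC}.

\bibitem[Daskalakis et~al., 2019]{ddp}
Daskalakis, C., Dikkala, N., and Panageas, I. (2019). Regression from dependent observations. In {\em Proceedings of STOC}.

\bibitem[Daskalakis et~al., 2025]{dky}
Daskalakis, C., Kandiros, V., and Yao, R. (2025). Estimating Ising models in total variation distance. arXiv preprint.

\bibitem[Gaitonde and Mossel, 2024]{gmo}
Gaitonde, J. and Mossel, E. (2024). A unified approach to learning Ising models: Beyond independence and bounded width. In {\em Proceedings of STOC}, pages 503--514.

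\bibitem[Ghosal and Mukherjee, 2020]{gm}
Ghosal, P. and Mukherjee, S. (2020). Joint estimation of parameters in Ising model. {\em The Annals of Statistics}, 48:785--810.

\bibitem[Jeong, 2020]{jeong}
Jeong, S. (2020). Posterior contraction in group sparse logit models for categorical responses. arXiv preprint.

\bibitem[Kandiros et~al., 2021]{kan}
Kandiros, V., Dagan, Y., Dikkala, N., Goel, S., and Daskalakis, C. (2021). Statistical estimation from dependent data. In {\em Proceedings of ICML}.

\bibitem[Mukherjee et~al., 2024]{muk}
Mukherjee, S., Niu, Z., Halder, S., Bhattacharya, B.~B., and Michailidis, G. (2024). Logistic regression under network dependence. {\em Journal of Machine Learning Research}, 25.

\bibitem[Rudelson and Vershynin, 2013]{rv}
Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. {\em Electronic Communications in Probability}, 18(82):1--9.

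\bibitem[Tsybakov, 2009]{tsy}
Tsybakov, A.~B. (2009). {\em Introduction to Nonparametric Estimation}. Springer.

\bibitem[van~de Geer, 2000]{vdg}
van~de Geer, S. (2000). {\em Empirical Processes in M-Estimation}. Cambridge University Press.

\bibitem[van Erven et~al., 2015]{erven}
van Erven, T., Gr\"unwald, P.~D., Mehta, N.~A., Reid, M.~D., and Williamson, R.~C. (2015). Fast rates in statistical and online learning. {\em Journal of Machine Learning Research}, 16:1793--1861.

\bibitem[Vershynin, 2012]{ver}
Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In {\em Compressed Sensing: Theory and Applications}, pages 210--268. Cambridge University Press.

\bibitem[Vuffray et~al., 2016]{vuf}
Vuffray, M., Misra, S., Lokhov, A.~Y., and Chertkov, M. (2016). Interaction screening: Efficient and sample-optimal learning of Ising models. arXiv:1605.07252.

\bibitem[Wu et~al., 2018]{wu}
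Wu, S., Sanghavi, S., and Dimakis, A.~G. (2018). Sparse logistic regression learns all discrete pairwise graphical models. arXiv:1810.11905.

\bibitem[Zhang, 2006]{zhang}
Zhang, T. (2006). From $\varepsilon$-entropy to KL-entropy: Analysis of minimum information complexity density estimation. {\em The Annals of Statistics}, 34:2180--2210.

\end{thebibliography}

\end{document}
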